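\documentclass{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Amenable groups and a square root bound]{Amenable groups and a square root bound \\ for hyperfiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weiss's question asks whether every Borel action of a countable amenable group admits a sequence of finite Borel sub-equivalence relations that separates any two points of an orbit only finitely often. We prove, for every countable amenable group, that there is a sequence whose first $N$ terms separate $x$ from $g \cdot x$ at most $C_g \sqrt{N}$ times. The bound holds at every point and does not involve the F{\o}lner function of the group. For relations with bounded classes we show that the exponent $1/2$ is optimal, so the uniform bounds in the orthogonal marker constructions of Gao--Jackson and Schneider--Seward do not extend to all actions of amenable groups. The upper bound comes from a greedy marker construction guided by linear programming duality and multiplicative weights.
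\end{abstract}
\maketitle

\section{Introduction} \label{SEC INTRO}

This paper studies how close to hyperfinite the orbit equivalence relations of an arbitrary countable amenable group must be. A Borel equivalence relation $E$ is \emph{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. Say that an equivalence relation $F$ \emph{separates} $x$ from $y$ if $(x,y) \notin F$. Then $E$ is hyperfinite exactly when there are finite Borel equivalence relations $F_1, F_2, \ldots \subseteq E$ such that any two $E$-equivalent points are separated by only finitely many $F_n$. Indeed, given such a sequence, the intersections $\bigcap_{n \geq m} F_n$ increase to $E$.

Ornstein and Weiss \cite{OW} showed that Borel actions of countable amenable groups are hyperfinite off a null set, and Weiss \cite{W} asked whether the null set is needed. It is not needed for $\Z$ \cite{W, SlSt}, for groups of polynomial growth \cite{JKL}, for abelian groups \cite{GJ}, or for locally nilpotent groups \cite{SS}. Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMST} used Borel asymptotic dimension to add the polycyclic groups, as well as free actions of the lamplighter group and of virtually solvable groups of finite Pr\"ufer rank. Bernshteyn and Yu \cite{BY} treated all Borel graphs of polynomial growth, and Greb\'ik, Marks, Rozho\v{n}, and Shinko \cite{GMRS} obtained hyperfiniteness from bounds on the growth of Borel dimension.

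All of these theorems restrict the geometry of the orbits. Without such restrictions one can still hope to make separations rare. For example, Elek and Tim\'ar \cite{ET} construct, for free minimal Cantor actions of amenable groups and more general groupoids, finite families of tilings such that each point is near a boundary in only a small proportion of them. The natural way to obtain a small proportion is to sample tilings at random, but the number of samples required then grows with the size of the tiles. The F{\o}lner function of an amenable group can grow arbitrarily fast, so this gives no rate that is valid for all amenable groups.

We show that there is such a rate, and we determine its exponent. Given an action $G \acts X$, call an equivalence relation $F$ on $X$ \emph{bounded} if there is a finite set $B \subseteq G$ with $[x]_F \subseteq B \cdot x$ for all $x \in X$. A bounded relation is finite and is contained in the orbit equivalence relation.

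\begin{thm} \label{THM MAIN}
Let $G$ be a countable amenable group. There are constants $C_g$, $g \in G$, with the following property. For every Borel action of $G$ on a standard Borel space $X$ there are bounded Borel equivalence relations $F_1, F_2, \ldots$ on $X$ such that
$$\big| \{ n \leq N : (x, g \cdot x) \notin F_n \} \big| \ \leq \ C_g \sqrt{N}$$
for all $x \in X$, $g \in G$, and $N \geq 1$.
\end{thm}

Theorem \ref{THM MAIN} does not answer Weiss's question, which asks for a count that stays finite as $N \to \infty$. To our knowledge it is the first everywhere bound of the form $N^{1-\epsilon}$ that holds for all amenable groups. It has a finite version in which the group enters only through the number of generators under consideration.

\begin{thm} \label{THM FINITE}
Let the countable amenable group $G$ act in a Borel fashion on the standard Borel space $X$, and let $S \subseteq G$ be finite and symmetric with $|S| \geq 2$. For every $N \geq 1$ there are bounded Borel equivalence relations $F_1, \ldots, F_N$ on $X$ such that, for all $x \in X$ and $g \in S$, at most $54 \sqrt{N \log |S|}$ of them separate $x$ from $g \cdot x$.
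\end{thm}

Both theorems have topological forms. When $G$ acts freely and continuously on a zero-dimensional Polish space, the relations $F_n$ can be taken $G$-clopen in the sense of \cite{SS}. Theorem \ref{THM FINITE} also yields a characterization of amenability by a gap between linear and exponential growth.

\begin{cor} \label{COR GAP}
Let $G$ be generated by a finite symmetric set $S$ with $1_G \in S$ and $|S| \geq 2$. For a Borel action $G \acts X$, let $k(r)$ be the least number of finite Borel equivalence relations whose union contains $(x, g \cdot x)$ for all $x \in X$ and $g \in S^r$.
\begin{enumerate}
\item[\rm (i)] If $G$ is amenable, then $k(r) \leq 3000 \, r \log |S|$ for all $r \geq 1$.
\item[\rm (ii)] If $G$ is not amenable and the action is free and preserves a Borel probability measure, then $k(r)$ grows exponentially.
\end{enumerate}
\end{cor}

The orthogonal equivalence relations of Gao--Jackson and Schneider--Seward do much better than $\sqrt{N}$. For a free action of a finitely generated nilpotent group, the number of relations in an orthogonal family that separate two neighboring points is at most the Hirsch length; see the proof of \cite[Lemma 7.2]{SS}. It is tempting to attack Weiss's question by seeking a uniform bound of this kind in general. Our last theorem shows that there is none, and that the exponent in Theorem \ref{THM MAIN} cannot be lowered.

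\begin{thm} \label{THM LOWER}
Let $\omega : \N \to (0, \infty)$ tend to infinity. There is an elementary amenable group generated by two elements $a, b$, and an action of it on a countable set $X$, with the following property. If $N$ is sufficiently large and $F_1, \ldots, F_N$ are bounded equivalence relations on $X$, then there are $x \in X$ and $g \in \{a, b\}$ such that at least $\sqrt{N} / \omega(N)$ of the $F_n$ separate $x$ from $g \cdot x$.
\end{thm}

The orbit equivalence relation in Theorem \ref{THM LOWER} is of course hyperfinite. The theorem says that a sequence of bounded relations witnessing this must have separation counts that are unbounded as $x$ varies.

The proof of the upper bound is local. Each point keeps a probability distribution on its neighbors and updates it by the multiplicative weights rule of \cite{LW, FS}. Given these distributions, we construct a bounded equivalence relation and divide the cost of each separated edge between its endpoints. Neighbors may also pass costs to one another. The main lemma arranges this so that the expected cost at \emph{every} point is tiny. It uses greedy removal of almost invariant sets, in the tradition of \cite{OW}. The new feature is that we remove sets that are minimal for a linear program, and the dual solutions tell us how to move the costs.

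The paper is arranged as follows. Section \ref{SEC PRELIM} fixes notation and states the results that we quote. Section \ref{SEC FLOWS} introduces flows and the linear program, and Section \ref{SEC MARKER} contains the marker construction and the main lemma. Section \ref{SEC LOWER}, which is independent of Sections \ref{SEC FLOWS} and \ref{SEC MARKER}, proves Theorem \ref{THM LOWER}. We prove the remaining results in Section \ref{SEC FINAL}.

\section{Preliminaries} \label{SEC PRELIM}

\subsection{Borel actions and their graphs}

Groups are countable, actions are on the left, and logarithms are natural. In Sections \ref{SEC FLOWS}, \ref{SEC MARKER}, and \ref{SEC FINAL}, unless we say otherwise, $G$ is an amenable group acting in a Borel fashion on a standard Borel space $X$, and $S \subseteq G$ is finite and symmetric. We write
$$\Gamma = \{ (x, g \cdot x) : x \in X, \ g \in S, \ g \cdot x \neq x \}$$
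and call the members of $\Gamma$ \emph{edges}. Functions on $\Gamma$ are extended by zero to all other pairs. Such a function is \emph{simple} if it is Borel and has finite range.

By the \emph{topological setting} we mean the case where $X$ is a zero-dimensional Polish space and the action is free and continuous. In that setting we read our statements as follows. Borel subsets of $X$ are clopen. A simple function $f$ has the further property that $x \mapsto f(x, g \cdot x)$ is locally constant for each $g \in G$. A Borel equivalence relation $F$ is \emph{$G$-clopen}, meaning that $\{x : (x, g \cdot x) \in F\}$ is clopen for each $g \in G$. The proofs in Sections \ref{SEC MARKER} and \ref{SEC FINAL} cover both settings at once.

We need one standard fact about markers. It follows from the finite Borel colorability of bounded degree Borel graphs \cite{KST}, and in the topological setting from \cite[Corollary 3.2]{SS}.

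\begin{lem} \label{LEM COLOR}
For every finite $T \subseteq G$ there is a partition of $X$ into finitely many Borel sets such that $T \cdot z \cap T \cdot z' = \varnothing$ whenever $z \neq z'$ belong to the same member of the partition.
\end{lem}

Amenability will be used only in the following way. Given $\beta > 0$, choose a finite nonempty $\Phi \subseteq G$ with $|\Phi g \, \triangle \, \Phi| \leq \beta |\Phi|$ for all $g \in S$, and set
$$\lambda_x(z) = |\{h \in \Phi : h \cdot x = z\}| / |\Phi|.$$
Then $\lambda_x$ is a probability measure on $\Phi \cdot x$, and
\begin{equation} \label{EQ REITER}
\| \lambda_x - \lambda_y \|_1 \leq \beta \qquad \text{for all } (x,y) \in \Gamma.
\end{equation}

\subsection{Expanders and colorings of lattices}

The lower bound uses two classical theorems. The first is the expansion of the Margulis--Gabber--Galil graphs; see \cite[Section 8]{HLW}.

\begin{thm} \label{THM EXP}
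There is a constant $C_0$ such that every set $\Sigma$ whose cardinality is a nonzero square admits permutations $\pi_1, \ldots, \pi_4$ with
$$\Var(f) \ \leq \ C_0 \sum_{j=1}^4 \Ex \, |f - f \circ \pi_j|^2$$
for all $f : \Sigma \to \R$. Here $\Sigma$ carries the uniform measure.
\end{thm}

The second is a consequence of the $d$-dimensional Hex theorem \cite{Ga}. Call two points of $\Z^d$ \emph{adjacent} if their $\ell^\infty$-distance is $1$.

\begin{thm} \label{THM HEX}
If $\Z^d$ is covered by at most $d$ sets, then one of them has connected subsets of arbitrarily large diameter.
\end{thm}

\section{Flows and minimal sets} \label{SEC FLOWS}

Throughout this section and the next, fix a simple function $p : \Gamma \to [0,1]$ with $\sum_y p(x,y) \leq 1$ for all $x \in X$. We do not assume any relation between $p(x,y)$ and $p(y,x)$. For $f : \Gamma \to \R$ put
$$\dv f(x) = \sum_y p(x,y) f(x,y).$$
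One should think of $f(x,y)$ as a cost charged to $x$ on account of its neighbor $y$, and of $\dv f(x)$ as the expected cost at $x$.

\begin{defn}
A \emph{flow} is a function $t : \Gamma \to [-1,1]$ with $t(y,x) = -t(x,y)$ for all $(x,y) \in \Gamma$.
\end{defn}

Adding a flow to $f$ changes the expected costs but leaves every sum $f(x,y) + f(y,x)$ as it was. The next definition measures the obstruction to creating a large divergence on a finite set.

\begin{defn}
Let $U \subseteq X$. For a finitely supported probability measure $\mu$ on $U$ let
$$I_U(\mu) = \sum_{\{x,y\}} \big| \mu(x) p(x,y) - \mu(y) p(y,x) \big|,$$
where the sum is over unordered edges with both endpoints in $U$. For finite nonempty $K \subseteq U$, let $\theta(K,U)$ be the minimum of $I_U(\mu)$ over all probability measures $\mu$ on $K$.
\end{defn}

Note that $\theta(K,U)$ can only decrease when $K$ is enlarged, and that $\theta(\{x\}, U) \leq \sum_y p(x,y) \leq 1$. Hence $\theta(K,U) \leq 1$ always.

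\begin{lem} \label{LEM DUAL}
Let $K \subseteq U \subseteq X$ with $K$ finite and nonempty. There is a flow $t = t^{K,U}$ with the following properties.
\begin{enumerate}
\item[\rm (i)] $t(x,y) = 1$ for every edge with $x \in K$ and $y \in U \setminus K$, and $t$ vanishes on every edge that has an endpoint outside $U$ or has no endpoint in $K$.
\item[\rm (ii)] $\dv t \geq \theta(K,U)$ on $K$.
\item[\rm (iii)] If $\theta(K',U) > \theta(K,U)$ for all nonempty $K' \subsetneq K$, then $\dv t = \theta(K,U)$ on $K$.
\end{enumerate}
\end{lem}

\begin{proof}
The flows satisfying (i) form a finite-dimensional compact convex set, parametrized by their values on the edges inside $K$. For such a flow $t$ and a probability measure $\mu$ on $K$,
$$\sum_{x \in K} \mu(x) \dv t(x) = \sum_{\{x,y\} \subseteq K} t(x,y) \big( \mu(x) p(x,y) - \mu(y) p(y,x) \big) + \sum_{\substack{x \in K \\ y \in U \setminus K}} \mu(x) p(x,y).$$
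The maximum of this expression over $t$ is $I_U(\mu)$. By the minimax theorem there is a single $t$ for which it is at least $\theta(K,U)$ for all $\mu$. Taking $\mu$ to be a point mass gives (ii).

Now let $\mu$ attain the minimum in the definition of $\theta(K,U)$. Then $\sum_x \mu(x) \dv t(x) \leq I_U(\mu) = \theta(K,U)$, so equality holds in (ii) at every point of the support $K'$ of $\mu$. Also $\theta(K',U) = \theta(K,U)$. Under the hypothesis of (iii) this forces $K' = K$.
\end{proof}

We will use the lemma in two opposite ways. If $K$ is minimal subject to $\theta(K,U) \leq \eta$, then (i) and (iii) say that $K$ can accept the full cost of its boundary in $U$ and spread it so that no point pays more than $\eta$. If instead $\theta(K,U) > \eta$, then by (ii) the flow $-t$ lowers the cost at every point of $K$ by more than $\eta$.

\section{Marker regions and their costs} \label{SEC MARKER}

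We first remove from a Borel set as many cheap finite sets as a single greedy pass allows. What is left need not be small in any sense. However, it carries a flow of positive divergence, and this flow will later pay for more expensive sets.

\begin{lem} \label{LEM PASS}
Let $U \subseteq X$ be Borel and let $\eta, \beta > 0$. There are a Borel set $U' \subseteq U$, a bounded Borel equivalence relation $F$ on $U \setminus U'$, a simple function $c : \Gamma \to [-1,1]$, and a simple flow $t$ with the following properties.
\begin{enumerate}
\item[\rm (i)] $c(x,y) = 0$ unless $x \in U \setminus U'$ and $y \in U$. For every edge $(x,y)$ with $x \in U \setminus U'$ and $y \in U$, the sum $c(x,y) + c(y,x)$ is $0$ if $(x,y) \in F$ and is $1$ otherwise.
\item[\rm (ii)] $\dv c \leq \eta$ on $U \setminus U'$.
\item[\rm (iii)] $t$ vanishes on every edge with an endpoint outside $U$. Moreover $\dv t \geq -\beta$ on $X$ and $\dv t \geq \eta - \beta$ on $U'$.
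\item[\rm (iv)] If $\eta \geq 1$, then $U' = \varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\Phi$ and $\lambda$ satisfying \eqref{EQ REITER}. For $z \in X$ set $B_z = \Phi^{-1} \cdot z$, so that $\lambda_x(z) > 0$ implies $x \in B_z$. Let $T = (S \cup \{1_G\}) \Phi^{-1}$, and let $Y_1, \ldots, Y_\ell$ be a partition of $X$ given by Lemma \ref{LEM COLOR} for $T$.

We maintain a set $V$, initially equal to $U$. For $i = 1, \ldots, \ell$ in turn, we carry out the following procedure at all $z \in Y_i$ simultaneously.
\begin{enumerate}
\item[\rm (a)] As long as $B_z \cap V$ is nonempty and $\theta(B_z \cap V, V) \leq \eta$, choose a nonempty $K \subseteq B_z \cap V$ that is minimal under inclusion subject to $\theta(K,V) \leq \eta$. Declare $K$ to be an $F$-class, define $c(x,y) = t^{K,V}(x,y)$ for all $x \in K$ and all neighbors $y$ of $x$, and then remove $K$ from $V$.
\item[\rm (b)] When (a) has stopped, put $K_z = B_z \cap V$. Let $t_z = t^{K_z, V}$ if $K_z \neq \varnothing$, and let $t_z = 0$ otherwise.
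\end{enumerate}
The procedure at $z$ inspects only $T \cdot z$ and changes $V$ only inside $B_z$. So the procedures at distinct points of $Y_i$ do not interfere, and the sets they remove are not joined by edges. Let $U'$ be the final value of $V$, let $c(x,y) = 0$ when $x \notin U \setminus U'$, and define
$$t(x,y) = \sum_{z \in X} \min \big( \lambda_x(z), \lambda_y(z) \big) \, t_z(x,y).$$

We check that the choices can be made definably. The input to the procedure at $z$ consists of the equalities among the points $g \cdot z$ for $g \in T$, the membership of these points in $V$, and the values of $p$ between them. There are finitely many possible inputs, and the input is a Borel function of $z$. In the topological setting it is locally constant. Fix one outcome of the procedure for each possible input. Then $U'$ and $F$ are Borel, and $c$ and $t$ are simple. The relation $F$ is bounded since $[x]_F \subseteq \Phi^{-1} \Phi \cdot x$.

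(i). The first assertion follows from Lemma \ref{LEM DUAL}(i). If $x$ and $y$ lie in the same class, then $c(x,y) + c(y,x) = 0$ because $t^{K,V}$ is a flow. Otherwise one of the two points, say $x$, was removed while the other was still in $V$. Then $c(x,y) = 1$ and $c(y,x) = 0$.

(ii). Each removed set $K$ satisfies the hypothesis of Lemma \ref{LEM DUAL}(iii), by minimality. So $\dv c = \theta(K,V) \leq \eta$ on $K$.

(iii). Each $t_z$ is a flow vanishing on the edges with an endpoint outside $U$. The weights $\min(\lambda_x(z), \lambda_y(z))$ are symmetric in $x$ and $y$ and have sum at most $1$, so $t$ is also such a flow. By \eqref{EQ REITER},
$$\Big| t(x,y) - \sum_z \lambda_x(z) t_z(x,y) \Big| \leq \beta$$
for every edge $(x,y)$. Multiplying by $p(x,y)$ and summing over $y$ gives
\begin{equation} \label{EQ AVERAGE}
\dv t(x) \ \geq \ \sum_z \lambda_x(z) \dv t_z(x) - \beta.
\end{equation}
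Suppose $\lambda_x(z) > 0$, so that $x \in B_z$. If $x \in K_z$, then $\dv t_z(x) > \eta$ by Lemma \ref{LEM DUAL}(ii) and the stopping rule in (a). If $x \notin K_z$, then $x$ was outside $V$ when $t_z$ was defined, and $\dv t_z(x) = 0$. When $x \in U'$ the first case always occurs. Both inequalities in (iii) now follow from \eqref{EQ AVERAGE}.

(iv). We always have $\theta \leq 1$. So if $\eta \geq 1$, step (a) removes all of $B_z \cap V$. The sets $B_z$ cover $X$.
\end{proof}

We now apply Lemma \ref{LEM PASS} repeatedly, doubling the threshold each time. A point removed in round $k$ has expected cost about $2^k \beta$, but the flows from the earlier rounds more than compensate for this. The surplus is exponential in $k$, while the size of the accumulated flow is only linear in $k$. This is what keeps the constant below from depending on $\beta$.

\begin{lem} \label{LEM MAIN}
Let $0 < \beta \leq 1/16$. There are a bounded Borel equivalence relation $F$ on $X$ and a simple function $s : \Gamma \to \R$ such that
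\begin{enumerate}
\item[\rm (i)] for every edge $(x,y)$, the sum $s(x,y) + s(y,x)$ is $0$ if $(x,y) \in F$ and is $1$ otherwise; and
\item[\rm (ii)] for every $x \in X$,
$$\sum_y p(x,y) \big( e^{\beta s(x,y)} - 1 \big) \ \leq \ 180 \beta^2.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $m$ be least with $2^m \beta \geq 1$. Since $\beta \leq 1/16$, we have $(2m+3) \beta \leq 1$. Put $U_0 = X$. For $k = 0, \ldots, m$, apply Lemma \ref{LEM PASS} to $U_k$ with $\eta = 2^k \beta$, and call the resulting objects $U_{k+1}$, $F^k$, $c_k$, and $t_k$. Then $U_{m+1} = \varnothing$. Define
$$F = \bigcup_{k=0}^m F^k \qquad \text{and} \qquad s = \sum_{k=0}^m (c_k - 2 t_k).$$

(i). The flows contribute nothing to $s(x,y) + s(y,x)$. Let $k$ be the first round in which one of $x, y$ is removed. For $j \neq k$ the function $c_j$ vanishes on both $(x,y)$ and $(y,x)$. So the claim follows from Lemma \ref{LEM PASS}(i) in round $k$.

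(ii). Let $x \in U_k \setminus U_{k+1}$. Then $c_j(x, \cdot) = 0$ for $j \neq k$, and $t_j(x, \cdot) = 0$ for $j > k$. Hence
$$|s(x,y)| \leq 2k+3$$
for every neighbor $y$. Also $x \in U_{j+1}$ for every $j < k$, so clauses (ii) and (iii) of Lemma \ref{LEM PASS} give
$$\dv s(x) \ \leq \ 2^k \beta - 2 \sum_{j<k} (2^j \beta - \beta) + 2 \beta \ = \ (2k + 4 - 2^k) \beta.$$
We have $|\beta s(x,y)| \leq 1$, and $e^u - 1 \leq u + u^2$ for $|u| \leq 1$. Therefore
$$\sum_y p(x,y) \big( e^{\beta s(x,y)} - 1 \big) \ \leq \ \beta^2 \big( 2k + 4 - 2^k + (2k+3)^2 \big).$$
The largest value of the last factor over the integers $k \geq 0$ is $179$, attained at $k = 7$.
\end{proof}

\section{An obstruction to orthogonality} \label{SEC LOWER}

Before using Lemma \ref{LEM MAIN}, we show that the square root it leads to is unavoidable. Given $N$ partitions of a lattice of dimension at least $N$, there is a place where all of them have boundaries. We will construct a graph of bounded degree whose edges move every coordinate at once, so that near this place a typical edge crosses about $\sqrt{N}$ of the boundaries.

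The geometric phenomenon is the one behind the spherical cubes of Kindler, O'Donnell, Rao, and Wigderson \cite{KORW}; see also \cite{AK}. Confining a random walk smoothly to width $q$ in each of $d$ coordinates perturbs its steps by about $d/q^2$, while each boundary is still crossed with probability about $1/q$. The proof of clause (iii) below is a discrete form of the rotation argument in \cite{KO}.

Fix $N \geq 1$. Let $d = 2N$, let $q$ be the least positive even integer with $q^2 \geq 2000 d$, and let $L = q^2/2$. Define the folding map $\phi : \Z / q^2 \Z \to \{0, \ldots, L-1\}$ by
$$\phi(y) = \phi(-1-y) = y \qquad (0 \leq y < L),$$
and apply it to vectors coordinatewise. Let $Y_1, Y_2, Y_3$ be uniform in $(\Z / q^2 \Z)^d$ and let $W$ be uniform in $\{0, \ldots, q-1\}^d$, all independent. Set
$$\xi = \phi(Y_1) + \phi(Y_2) + \phi(Y_3), \qquad \xi' = \phi(Y_1 + W) + \phi(Y_2) + \phi(Y_3).$$
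Let $\kappa$ be the distribution of a uniform element of $\{0, \ldots, q-1\}$ multiplied by an independent uniform sign.

\begin{lem} \label{LEM WALK}
The random vectors $\xi, \xi' \in \Z^d$ have the following properties.
\begin{enumerate}
\item[\rm (i)] $(\xi, \xi')$ and $(\xi', \xi)$ have the same distribution.
\item[\rm (ii)] The conditional distribution of $\xi' - \xi$ given $\xi$ has a density $r_\xi$ with respect to $\kappa^d$, and $\Ex \int r_\xi^2 \, d\kappa^d \leq e$.
\item[\rm (iii)] If $u$ is a function on $\Z^d$ and no value of $u(\xi)$ has probability greater than $9/10$, then $\Prob(u(\xi) \neq u(\xi')) \geq 1/(30(q+1))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Replacing $Y_1$ by $-1 - Y_1 - W$ in each coordinate preserves the joint distribution and exchanges $\xi$ with $\xi'$.

(ii). The coordinates are independent. So it suffices to prove the bound $1 + 2000/q^2$ for a single coordinate, and we use the same letters for that coordinate. Let $\alpha = \phi(Y_1)$, which is uniform on $\{0, \ldots, L-1\}$. Let $A$ be the event that $\alpha < q$ or $\alpha \geq L - q$, so $\Prob(A) \leq 4/q$.

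Condition on $\alpha$. Off $A$, the distribution of $\xi' - \xi$ is exactly $\kappa$. On $A$ we still have $|\xi' - \xi| < q$, and each value has probability at most $2/q$ because $\phi$ is two-to-one. Since $\kappa$ gives mass at least $1/(2q)$ to each such value, the density lies in $[0,4]$. Further conditioning on $Y_2$ and $Y_3$ changes nothing. Averaging, we obtain $|r_\xi - 1| \leq 3 \, \Prob(A \mid \xi)$, and therefore
\begin{equation} \label{EQ CHI}
\Ex \int r_\xi^2 \, d\kappa \ \leq \ 1 + 9 \, \Ex \big[ \Prob(A \mid \xi)^2 \big].
\end{equation}

Let $f_j$ be the mass function of a sum of $j$ independent copies of $\alpha$. Fix $x \in \Z$ and $0 \leq i < L$, and write $f_2(x-i) = h/L^2$, where $0 \leq h \leq L$. The function $f_2$ is $L^{-2}$-Lipschitz. At least $h/2$ integers $i' \in [0,L)$ satisfy $|i' - i| \leq h/2$, and for these $f_2(x-i') \geq h/(2L^2)$. Thus
$$f_3(x) = \frac{1}{L} \sum_{0 \leq i' < L} f_2(x-i') \ \geq \ \frac{h^2}{4L^3} \ = \ \frac{L}{4} f_2(x-i)^2.$$
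By Bayes' formula, whenever $f_3(x) > 0$,
$$\Prob(A \mid \xi = x) \ \leq \ \Prob(A) \max_{0 \leq i < L} \frac{f_2(x-i)}{f_3(x)} \ \leq \ \Prob(A) \sqrt{\frac{4}{L f_3(x)}}.$$
There are at most $3L$ such $x$, so $\Ex [\Prob(A \mid \xi)^2] \leq 12 \, \Prob(A)^2 \leq 192/q^2$. The right side of \eqref{EQ CHI} is therefore at most $1 + 1728/q^2$.

(iii). If $\tilde{\xi}$ is an independent copy of $\xi$, then $\Prob(u(\xi) \neq u(\tilde{\xi})) \geq 1/10$. Let $W'$ be a fresh copy of $W$, and consider the sequence
$$Y_1, \quad Y_1 + W, \quad \ldots, \quad Y_1 + qW, \quad Y_1 + qW + W'.$$
Each consecutive pair is distributed as $(Y_1, Y_1 + W)$. Since $qW + W'$ is uniform modulo $q^2$, the last term is independent of the first. Do this to $Y_1$, $Y_2$, and $Y_3$ in turn, with fresh increments each time. We obtain a path of $3(q+1)$ steps from $\xi$ to an independent copy of $\xi$, in which each step is distributed as $(\xi, \xi')$. The claim follows by a union bound.
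\end{proof}

The random step above can go in exponentially many directions. To realize it in a graph of bounded degree, we store the direction in an extra coordinate and let an expander mix that coordinate. Let
$$\Sigma = \big( \{-1,1\} \times \{0, \ldots, q-1\} \big)^d.$$
For $\sigma = ((\epsilon_i, n_i))_{i \leq d} \in \Sigma$ put $v(\sigma) = (\epsilon_i n_i)_{i \leq d}$, and let $\bar{\sigma}$ be obtained from $\sigma$ by reversing every sign. If $\sigma$ is uniform, then $v(\sigma)$ has distribution $\kappa^d$. As $d$ is even, Theorem \ref{THM EXP} provides permutations $\pi_1, \ldots, \pi_4$ of $\Sigma$. On $V_N = \Z^d \times \Sigma$ define permutations
$$\gamma_0(x, \sigma) = (x + v(\sigma), \bar{\sigma}), \qquad \gamma_j(x, \sigma) = (x, \pi_j \sigma) \quad (1 \leq j \leq 4).$$
They generate a subgroup of $(\Z^d)^\Sigma \rtimes \mathrm{Sym}(\Sigma)$, which is virtually abelian.

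\begin{prop} \label{PROP LOWER}
There is an absolute constant $c_0 > 0$ with the following property. Let $F_1, \ldots, F_N$ be equivalence relations on $V_N$ whose classes have uniformly bounded diameter in the $\Z^d$-coordinate. Then there are $y \in V_N$ and $0 \leq j \leq 4$ such that at least $c_0 \sqrt{N}$ of the $F_n$ separate $y$ from $\gamma_j y$.
\end{prop}

\begin{proof}
Let $\delta(y,y')$ be the number of $F_n$ that separate $y$ from $y'$. This is a pseudometric on $V_N$. Let $M$ be the maximum of $\delta(y, \gamma_j y)$ over all $y$ and $j$.

We first choose a typical point in each fiber $\{x\} \times \Sigma$. Apply Theorem \ref{THM EXP} to the indicator function of each $F_n$-class restricted to the fiber, and sum over the classes and over $n$. The result is that the mean $\delta$-distance between two independent uniform points of the fiber is at most $8 C_0 M$. So there is a point $y_x$ in the fiber such that
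$$f_x(\sigma) = \delta((x, \sigma), y_x)$$
has mean at most $8 C_0 M$. Since $|f_x - f_x \circ \pi_j| \leq M$, Theorem \ref{THM EXP} also gives $\Var(f_x) \leq 4 C_0 M^2$. Thus
\begin{equation} \label{EQ FIBER}
\Ex f_x^2 \leq C_1 M^2
\end{equation}
for all $x$, with $C_1$ an absolute constant. Define $u_n(x) = [y_x]_{F_n}$. The level sets of $u_n$ have uniformly bounded diameter in $\Z^d$.

Next we find a place where every $u_n$ varies. Let $Z_n$ be the set of $z \in \Z^d$ for which some value of $u_n(z + \xi)$ has probability greater than $9/10$. If $z$ and $z'$ are adjacent, then the distributions of $z + \xi$ and $z' + \xi$ are within $d/L \leq 1/1000$ in total variation, because each coordinate of $\phi(Y_1)$ is uniform on an interval of $L$ integers. So adjacent points of $Z_n$ have the same likely value. Since $\xi$ is bounded, the connected subsets of $Z_n$ have uniformly bounded diameter. By Theorem \ref{THM HEX} there is $z \in \Z^d$ lying in no $Z_n$. Put $x = z + \xi$ and $x' = z + \xi'$. Lemma \ref{LEM WALK}(iii) gives
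\begin{equation} \label{EQ BELOW}
\Ex \, \delta(y_x, y_{x'}) = \sum_{n=1}^N \Prob \big( u_n(x) \neq u_n(x') \big) \ \geq \ \frac{N}{30(q+1)}.
\end{equation}

Finally we bound the same expectation from above. Given $x$ and $x'$, choose $\sigma$ uniformly among the elements of $\Sigma$ with $v(\sigma) = x' - x$. Then $\gamma_0(x, \sigma) = (x', \bar{\sigma})$, so
$$\delta(y_x, y_{x'}) \ \leq \ f_x(\sigma) + M + f_{x'}(\bar{\sigma}).$$
Given $x$, the distribution of $\sigma$ has density $r_\xi \circ v$ with respect to the uniform measure on $\Sigma$. By Lemma \ref{LEM WALK}(ii), \eqref{EQ FIBER}, and the Cauchy--Schwarz inequality, $\Ex f_x(\sigma) \leq \sqrt{e C_1} \, M$. By Lemma \ref{LEM WALK}(i), the pair $(x', \bar{\sigma})$ is distributed as $(x, \sigma)$, so the same bound holds for the last term. Comparing with \eqref{EQ BELOW} and using $q + 1 \leq 68 \sqrt{N}$, we obtain $(1 + 2 \sqrt{e C_1}) M \geq \sqrt{N}/2040$.
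\end{proof}

To combine these actions into an action of one amenable group, we place the five generators farther and farther apart along a cycle. The same device is used in the diagonal products of Brieussel and Zheng \cite{BZ}.

\begin{proof}[Proof of Theorem \ref{THM LOWER}]
Choose positive integers $k_N \to \infty$ with $9 k_N \leq c_0 \, \omega(N)$ for all large $N$, and let
$$X = \bigsqcup_{N \geq 1} V_N \times \Z / 5 k_N \Z.$$
Define permutations $a$ and $b$ on the $N$th part as follows. Let $b(y,i) = (y, i+1)$. Let $a(y, j k_N) = (\gamma_j y, j k_N)$ for $0 \leq j \leq 4$, and let $a$ fix all other points. Let $G = \langle a, b \rangle$.

Put $a_i = b^i a b^{-i}$. On the $N$th part, $a_i$ preserves the second coordinate and moves only points whose second coordinate is congruent to $i$ modulo $k_N$. Let $J$ be a finite interval of integers. On every part with $k_N > |J|$, the $a_i$ with $i \in J$ have disjoint supports and so commute. There are finitely many other parts, and on each of them the $a_i$ generate a virtually abelian group. Hence $\langle a_i : i \in J \rangle$ is virtually abelian. So $G$ has a locally virtually abelian normal subgroup with cyclic quotient, and $G$ is elementary amenable.

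Now let $F_1, \ldots, F_N$ be bounded equivalence relations on $X$. Their restrictions to $V_N \times \{0\}$ satisfy the hypothesis of Proposition \ref{PROP LOWER}. On this set $\gamma_j$ agrees with $b^{-j k_N} a b^{j k_N}$, a word of length at most $9 k_N$. So there is a path of at most $9 k_N$ generator edges whose endpoints are separated by at least $c_0 \sqrt{N}$ of the relations. One of its edges is separated by at least $c_0 \sqrt{N} / (9 k_N)$ of them, and this is at least $\sqrt{N} / \omega(N)$ for large $N$.
\end{proof}

\section{Borel actions of countable amenable groups} \label{SEC FINAL}

We return to an arbitrary Borel action of an amenable group. The next proposition contains both of our upper bounds. Its proof is the usual analysis of multiplicative weights \cite{LW, FS}, run at every point of $X$ at once, with Lemma \ref{LEM MAIN} supplying the costs.

\begin{prop} \label{PROP WEIGHTS}
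Let $S \subseteq G$ be finite and symmetric, and let $w : S \to (0,1]$ satisfy $w(g) = w(g^{-1})$ and $\sum_{g \in S} w(g) \leq 1$. Let $N \geq 1$ and $0 < \beta \leq 1/16$. Then there are bounded Borel equivalence relations $F_1, \ldots, F_N$ on $X$ such that for all $x \in X$ and $g \in S$,
$$\big| \{ n \leq N : (x, g \cdot x) \notin F_n \} \big| \ \leq \ 360 \beta N + \frac{2}{\beta} \log \frac{1}{w(g)}.$$
\end{prop}

\begin{proof}
For an edge $(x,y)$, let $w(x,y)$ be the sum of $w(g)$ over all $g \in S$ with $g \cdot x = y$. We construct $F_n$ together with simple functions $s_n$ by induction. Suppose that $s_1, \ldots, s_n$ have been defined, where $0 \leq n < N$. Set
$$D_n = s_1 + \cdots + s_n, \qquad Q_n(x) = \sum_y w(x,y) e^{\beta D_n(x,y)},$$
and for every edge $(x,y)$ set
$$p(x,y) = w(x,y) e^{\beta D_n(x,y)} / Q_n(x).$$
Then $p$ is simple, and $\sum_y p(x,y) = 1$ whenever $x$ has a neighbor. Let $F_{n+1}$ and $s_{n+1}$ be given by Lemma \ref{LEM MAIN} for this $p$. Define $D_N$ and $Q_N$ by the same formulas.

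If $x$ has a neighbor, then $Q_0(x) \leq 1$, and clause (ii) of Lemma \ref{LEM MAIN} gives
$$\frac{Q_{n+1}(x)}{Q_n(x)} = \sum_y p(x,y) e^{\beta s_{n+1}(x,y)} \ \leq \ 1 + 180 \beta^2.$$
Hence $Q_N(x) \leq e^{180 \beta^2 N}$. Now let $g \in S$ and $y = g \cdot x$. We may assume $y \neq x$. Since $w(x,y) \geq w(g)$, the term of $Q_N(x)$ indexed by $y$ shows that
$$D_N(x,y) \ \leq \ 180 \beta N + \frac{1}{\beta} \log \frac{1}{w(g)}.$$
The same bound holds for $D_N(y,x)$ because $w(g^{-1}) = w(g)$. By clause (i) of Lemma \ref{LEM MAIN}, the sum $D_N(x,y) + D_N(y,x)$ is exactly the number of $F_n$ that separate $x$ from $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM FINITE}]
Let $\beta = \sqrt{\log |S| / (180 N)}$. If $\beta > 1/16$, then $54 \sqrt{N \log |S|} > N$ and we may let every $F_n$ be equality. Otherwise apply Proposition \ref{PROP WEIGHTS} with $w(g) = 1/|S|$. The resulting bound is $4 \sqrt{180} \sqrt{N \log |S|}$, and $4 \sqrt{180} < 54$.
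\end{proof}

\begin{proof}[Proof of Theorem \ref{THM MAIN}]
Fix $w : G \to (0,1]$ with $w(g) = w(g^{-1})$ and $\sum_g w(g) \leq 1$, and fix finite symmetric sets $S_0 \subseteq S_1 \subseteq \cdots$ with union $G$. For each $j \geq 0$, apply Proposition \ref{PROP WEIGHTS} to $S_j$ with $\beta = 2^{-j-4}$ to obtain a block of $4^j$ relations. List the blocks one after another to form the sequence $F_1, F_2, \ldots$.

If $g \in S_j$, then for every $x$ at most $2^{j+5} (1 + \log (1/w(g)))$ relations in block $j$ separate $x$ from $g \cdot x$. The first $N$ terms of the sequence meet only blocks with $2^j \leq 2 \sqrt{N}$. If $j(g)$ is least with $g \in S_{j(g)}$, then the blocks before block $j(g)$ contain fewer than $4^{j(g)}$ relations in all. So at most
$$4^{j(g)} + 128 \big( 1 + \log (1/w(g)) \big) \sqrt{N}$$
of the first $N$ relations separate $x$ from $g \cdot x$. This is at most $C_g \sqrt{N}$ for a constant $C_g$ that does not depend on the action.
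\end{proof}

\begin{proof}[Proof of Corollary \ref{COR GAP}]
(i). Apply Theorem \ref{THM FINITE} to $S^r$ with $N = \lfloor 3000 \log |S^r| \rfloor$. Then $N > 54^2 \log |S^r|$, so fewer than $N$ of the relations separate $x$ from $g \cdot x$ for each $x \in X$ and $g \in S^r$. Thus $k(r) \leq N \leq 3000 \, r \log |S|$.

(ii). Let $P$ be the average of the left translations by elements of $S$ on $\ell^2(G)$. By Kesten's theorem \cite{Ke}, $\rho = \|P\| < 1$. Choose $x$ according to the invariant measure, and independently let $g$ be a product of $r$ independent uniform elements of $S$. Let $F$ be a finite Borel equivalence relation, which we may assume is contained in the orbit equivalence relation. By freeness each $F$-class can be identified with a finite set $C \subseteq G$. For a uniform point $y$ of that class, the probability that $(y, g \cdot y) \in F$ is
$$\langle P^r 1_C, 1_C \rangle / |C| \ \leq \ \rho^r.$$
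The measure is invariant, so averaging over $F$-classes does not change integrals. Hence $\Prob((x, g \cdot x) \in F) \leq \rho^r$, and it follows that $k(r) \geq \rho^{-r}$.
\end{proof}

\begin{rem}
The size of the F{\o}lner set $\Phi$ controls the diameters of the classes in Lemma \ref{LEM PASS} and the number of steps in the greedy procedure. It does not appear in any estimate of cost. This is why the bounds above are the same for all amenable groups. By Theorem \ref{THM LOWER}, replacing $\sqrt{N}$ with a finite count, as Weiss's question requires, cannot be achieved by improving these estimates while keeping both the classes bounded and the count uniform in $x$.
\end{rem}

\end{document}
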